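\documentclass[epjST]{svjour}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\ads}{\mathrm{ads}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\clow}{c_{\mathrm{low}}}
\newcommand{\chigh}{c_{\mathrm{high}}}
\begin{document}
\title{When is adsorption faster than desorption? Exact results for a discrete hopping model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\abstract{
We determine when a porous material takes up interacting particles faster than it releases them. For nonlinear diffusion, adsorption is ahead of desorption at all times, in all domains and all networks of compartments, if and only if the transport diffusion satisfies a simple integral condition. We then consider a lattice of cavities with limited capacity, whose transport diffusion includes correlations and is not known in closed form. Upper and lower bounds are derived. They prove the condition for complete filling and emptying, for every capacity of at least two, every lattice dimension, and every repulsion that does not weaken with loading. Repulsion alone is not sufficient: we construct repulsive particles that desorb faster than they adsorb. On finite lattices we obtain the exact final relaxation rates and, for a zero-range process, an inequality between the two kinetics that holds at all times.
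}
\maketitle

\section{Introduction}\label{sec:intro}

Uptake and release experiments are a standard probe of transport in zeolites and metal-organic frameworks \cite{karger}. If the transport diffusion is constant the two curves are mirror images. If it depends on concentration they are not. Numerical solutions of the diffusion equation led to the rule that adsorption is the faster process when the diffusivity increases with concentration \cite{crankhenry,crank,garg}, and exact solutions for special diffusivities in a half-space support it \cite{ruthven}. Comparison theorems for equations with different diffusivities are also available \cite{benilan,vazquez05}.

Becker \textit{et al.} \cite{becker} studied the question in a lattice model of interacting particles in cavities, introduced in \cite{beckerprl}. They simulated a chain of 100 cavities for a few interactions, and concluded that repulsive particles have an increasing transport diffusion and always adsorb faster than they desorb. The obstacle to a proof is that the model is of non-gradient type. Correlations contribute to its transport diffusion \cite{akm14,comment}, which is given only by an infinite-dimensional variational formula \cite{spohn,kl}. This formula has been used to compute accurate upper bounds for two particles per site \cite{akm17}, and a dual principle for lower bounds has recently been formulated \cite{shapira26}. To our knowledge neither the monotonicity of the transport diffusion nor the ordering of the two kinetics has been established for the model.

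In this work we prove the ordering for a large class of interactions, and show that it fails for repulsive particles in general. Monotonicity turns out to be unnecessary. We replace it by a weaker condition that is both necessary and sufficient, and that can be checked from bounds alone. The main result, statement (B) below, concerns the diffusion equation with the exact, correlated transport diffusion. It covers the quadratic interaction of \cite{becker} for every strength and capacity. Statements (C) and (D) concern the stochastic model itself, at any finite size.

Section \ref{sec:model} defines the model. Section \ref{sec:bounds} gives the bounds for the transport diffusion. The kinetics is treated in Section \ref{sec:kinetics}, first in the continuum and then on finite lattices. We conclude in Section \ref{sec:conclusions}.

\section{The model}\label{sec:model}

Cavities occupy the sites of a lattice, and each holds at most $N=n_{\max}\geq 2$ particles. We set $k_BT$, the lattice spacing and the hopping rate of an isolated particle equal to one. In equilibrium the cavities are independent, with occupation probabilities
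\begin{equation}\label{eq:peq}
p_n\propto \frac{e^{\mu n-f(n)}}{n!},\qquad 0\leq n\leq N,
\end{equation}
where $f$ is the interaction free energy. Equilibrium averages are written $\av{\cdot}$. The concentration is $c=\av{n}$ and the variance is $\chi=dc/d\mu$. As in \cite{becker}, a particle jumps from a cavity with $n$ particles to a neighbor with $m$ particles at rate
\begin{equation}\label{eq:rates}
k_{nm}=n\,e^{-[f(n-1)+f(m+1)-f(n)-f(m)]/2},
\end{equation}
with $k_{0m}=k_{nN}=0$. These rates obey detailed balance,
\begin{equation}\label{eq:db}
p_np_mk_{nm}=p_{m+1}p_{n-1}k_{m+1,n-1}.
\end{equation}
A reservoir acts as a neighboring cavity whose occupation is averaged over Eq.~\eqref{eq:peq}, at the chemical potential of that reservoir.

The interaction enters only through its second differences. We define
\begin{equation}
\gamma_n=e^{-[f(n+1)-2f(n)+f(n-1)]/2}\quad(1\leq n<N),\qquad \gamma_0=1,\quad\gamma_N=0,
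\end{equation}
and $b_n=n(1-\gamma_n)$. With $p_{-1}=p_{N+1}=0$ one has
\begin{equation}\label{eq:ulc}
(n+1)\,p_{n+1}p_{n-1}=n\,\gamma_n^2\,p_n^2 ,
\end{equation}
and for $n>m$
\begin{equation}\label{eq:ratesgamma}
k_{nm}=\frac{n}{\gamma_{m+1}\cdots\gamma_{n-1}},\qquad k_{mn}=m\,\gamma_m\cdots\gamma_n .
\end{equation}
The particles are \textit{repulsive} if $f$ is convex, i.e.\ if all $\gamma_n\leq1$. The distribution $p_n$ is then log-concave. We call the repulsion \textit{progressive} if it does not weaken with loading:
\begin{equation}\label{eq:progressive}
1\geq\gamma_1\geq\gamma_2\geq\dots\geq\gamma_{N-1}.
\end{equation}
Examples are pure confinement $f=0$, the power laws $f\propto n^r$ with $r\geq2$ and a positive prefactor, and the excluded-volume form $f=-n\ln(1-n/n_0)$ with $n_0>N$.

In adsorption the system starts in equilibrium at $\clow$ and the reservoirs are held at $\chigh$. In desorption the two are exchanged. We put $\Delta c=\chigh-\clow$, and call the step \textit{complete} if $\clow=0$ and $\chigh=N$. In terms of the mean concentration $\bar c(t)$ of the sample, the fractions that remain to be exchanged are
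\begin{equation}
R_\ads(t)=\frac{\chigh-\bar c_\ads(t)}{\Delta c},\qquad R_\des(t)=\frac{\bar c_\des(t)-\clow}{\Delta c}.
\end{equation}
Adsorption is \textit{ahead} at time $t$ if $R_\ads(t)\leq R_\des(t)$. It is these amounts that must be compared. The instantaneous fluxes necessarily cross, because both processes transfer the same total mass.

\section{Analytical bounds for the diffusion}\label{sec:bounds}

On the infinite lattice $\mathbb Z^d$ the transport diffusion, including all correlations, is given by the variational form of the Green--Kubo formula \cite{spohn,kl,akm17}:
\begin{equation}\label{eq:gk}
D_t(c)=\frac1\chi\,\inf_u\sum_{\alpha=1}^d\Big\langle k_{n_0n_{e_\alpha}}\big(\delta_{\alpha1}+\nabla_\alpha U\big)^2\Big\rangle .
\end{equation}
Here $u$ ranges over functions of finitely many occupation numbers and $U$ is the formal sum of all translates of $u$. The finite sum $\nabla_\alpha U$ is the change of $U$ when a particle jumps from the origin to its neighbor $e_\alpha$. The bounds below hold for every $d$.

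\subsection{Upper bound}

The choice $u=0$ gives the known inequality $D_t\leq\av{k}/\chi$, whose right-hand side is the uncorrelated result of \cite{beckerprl}. We bound it further by an average over a single cavity.

Let $r_n=\sqrt{np_np_{n-1}}$. Equations \eqref{eq:peq} and \eqref{eq:rates} give $p_np_mk_{nm}=r_nr_{m+1}$, so that $\av{k}=(\sum_nr_n)^2$. Put $v_n=\sqrt{np_{n-1}}-\sqrt{(n+1)p_{n+1}}$. Summation by parts gives
\begin{equation}
\sum_{n=0}^N(n-c)\sqrt{p_n}\,v_n=\sum_{n=0}^N(n-c)(r_n-r_{n+1})=\sum_nr_n .
\end{equation}
By the Cauchy--Schwarz inequality $\av{k}\leq\chi\sum_{n=0}^Nv_n^2$. This is the number-phase uncertainty relation of a harmonic oscillator \cite{carruthers}, applied to the state with amplitudes $\sqrt{p_n}$. Using Eq.~\eqref{eq:ulc} for the cross term,
\begin{equation}
\sum_{n=0}^Nv_n^2=\big[c+1-(N+1)p_N\big]+c-2\av{n\gamma_n}.
\end{equation}
For every interaction we therefore have
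\begin{equation}\label{eq:upper}
D_t\leq\frac{\av{k}}{\chi}\leq1+2\av{b_n}-(N+1)p_N .
\end{equation}
In particular $D_t\leq1+2c$, whatever the interaction and the capacity.

\subsection{Lower bound}

For a lower bound we compare with slower rates of gradient type, a standard use of Eq.~\eqref{eq:gk} \cite{spohn,shapira23}. The comparison can be stated in terms of net currents only. Suppose that the numbers $\phi_0,\dots,\phi_N$ satisfy
\begin{equation}\label{eq:subcurrent}
0\leq\phi_n-\phi_m\leq k_{nm}-k_{mn}\qquad\text{for all }n>m .
\end{equation}
We show that in this case
\begin{equation}\label{eq:lower}
D_t\geq\frac{d\av{\phi_n}}{dc}.
\end{equation}

Define auxiliary rates by
\begin{equation}\label{eq:aux}
p_np_mk^\phi_{nm}=\sum_{j\geq0}p_{n+j}\,p_{m-j}\,(\phi_{n+j}-\phi_{m-j}),
\end{equation}
where the sum runs over allowed occupations. The summand is odd under exchange of the two occupations, so its sum over all pairs with total $n+m$ vanishes. It follows that $k^\phi_{0m}=k^\phi_{nN}=0$ and that $k^\phi$ obeys Eq.~\eqref{eq:db}. Subtracting Eq.~\eqref{eq:aux} for $(n+1,m-1)$ from the same equation for $(n,m)$, and using detailed balance, gives
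\begin{equation}
k^\phi_{nm}-k^\phi_{mn}=\phi_n-\phi_m .
\end{equation}
This is the gradient relation of \cite{cocozza}. The same telescoping shows that the original rates obey Eq.~\eqref{eq:aux} with $k_{n+j,m-j}-k_{m-j,n+j}$ in place of $\phi_{n+j}-\phi_{m-j}$. Condition \eqref{eq:subcurrent} thus gives $0\leq k^\phi_{nm}\leq k_{nm}$ for $n>m$. Detailed balance extends this to $n\leq m$.

Replacing $k$ by $k^\phi$ can therefore only lower the functional in Eq.~\eqref{eq:gk}. After the replacement the term linear in $u$ vanishes. Indeed, by detailed balance,
\begin{equation}
\av{k^\phi_{n_0n_{e_1}}\nabla_1u}=\av{(\phi_{n_{e_1}}-\phi_{n_0})\,u},
\end{equation}
and the sum of this expression over all translates of $u$ is zero by translation invariance. The infimum is then $\av{k^\phi}$. Detailed balance also gives $\av{(n-m-1)k^\phi_{nm}}=0$, so that
\begin{equation}
\av{k^\phi}=\tfrac12\av{(n-m)(\phi_n-\phi_m)}=\frac{d\av{\phi_n}}{d\mu}.
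\end{equation}
Dividing by $\chi$ proves Eq.~\eqref{eq:lower}.

Now let the particles be repulsive. For $n>m$, Eq.~\eqref{eq:ratesgamma} and $1/\gamma\geq1+(1-\gamma)$ give
\begin{equation}
k_{nm}-k_{mn}\geq n+n\sum_{l=m+1}^{n-1}(1-\gamma_l)-m\gamma_n .
\end{equation}
The right-hand side is at least $n-m$, and also at least $b_{m+1}+\dots+b_n$. Both $\phi_n=n$ and $\phi_n=b_1+\dots+b_n$ are therefore admissible:
\begin{equation}\label{eq:lowerb}
D_t\geq1,\qquad D_t\geq\frac{d}{dc}\av{b_1+\dots+b_n}.
\end{equation}

\section{Adsorption and desorption kinetics}\label{sec:kinetics}

\subsection{Arbitrary transport diffusion}\label{sec:criterion}

As in \cite{becker}, a large sample is described by
\begin{equation}\label{eq:pde}
\partial_tc=\nabla\cdot\big(D_t(c)\nabla c\big)=\nabla^2\Phi(c),\qquad\Phi(c)=\int_0^cD_t(c')\,dc' .
\end{equation}
For the standard generalized exclusion process, Eq.~\eqref{eq:pde} with the coefficient \eqref{eq:gk} has been derived rigorously from the dynamics \cite{klo,kl}. We do not repeat that derivation for the rates \eqref{eq:rates}. In Sections \ref{sec:criterion}--\ref{sec:counter} we take Eq.~\eqref{eq:pde} as the starting point.

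Two kinds of sample are considered. The first is a smooth, bounded, connected domain whose surface is held at the reservoir concentration $c_{\mathrm{res}}$. The second is a finite connected network of well-mixed compartments of volumes $V_i$, with
\begin{equation}\label{eq:network}
V_i\dot c_i=\sum_jG_{ij}\big[\Phi(c_j)-\Phi(c_i)\big]+G_i\big[\Phi(c_{\mathrm{res}})-\Phi(c_i)\big].
\end{equation}
The conductances $G_{ij}=G_{ji}$ and $G_i$ are nonnegative, and the $G_i$ are not all zero. Such networks describe heterogeneous samples and transport barriers.

In this section $D_t$ is any measurable function lying between two positive constants. For repulsive particles this is guaranteed by Eqs.~\eqref{eq:upper} and \eqref{eq:lowerb}, measurability being clear because Eq.~\eqref{eq:gk} is an infimum of continuous functions. We integrate $D_t$ over a window of width $s$ at the top and at the bottom of the step:
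\begin{equation}
A_\ads(s)=\int_{\chigh-s}^{\chigh}D_t\,dc,\qquad A_\des(s)=\int_{\clow}^{\clow+s}D_t\,dc .
\end{equation}

\medskip\noindent\textbf{(A)} \textit{Adsorption is ahead at all times and in all samples if and only if}
\begin{equation}\label{eq:criterion}
A_\ads(s)\geq A_\des(s)\qquad\text{\textit{for} }0<s\leq\Delta c/2 .
\end{equation}
\textit{If in addition the inequality is strict for some $s$, then $R_\ads(t)<R_\des(t)$ in every domain and for every $t>0$. The same holds with adsorption and desorption interchanged.}
\medskip

The difference $A_\ads-A_\des$ is unchanged under $s\to\Delta c-s$, so Eq.~\eqref{eq:criterion} extends to $0\leq s\leq\Delta c$. Let $w_\ads=\chigh-c_\ads$ and $w_\des=c_\des-\clow$. Each solves $\partial_tw=\nabla^2A(w)$ with its own function $A$, starts from $w=\Delta c$, and vanishes on the surface. The weak solutions take values in $[0,\Delta c]$ and are H\"older continuous up to the boundary for $t>0$ \cite{lsu}.

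For sufficiency we pass to the potential, a known device for the filtration equation \cite{vazquezbook}. Let $Y$ solve $-\nabla^2Y=w_\ads-w_\des$ with $Y=0$ on the surface. Then $Y=0$ at $t=0$, and $\partial_tY=A_\des(w_\des)-A_\ads(w_\ads)$. Hence $Y$ is a classical solution of
\begin{equation}\label{eq:dual}
\partial_tY-\alpha\nabla^2Y=-S,\qquad S=A_\ads(w_\ads)-A_\des(w_\ads)\geq0 .
\end{equation}
The coefficient $\alpha$ is the difference quotient of $A_\des$ between $w_\ads$ and $w_\des$, set to one where they coincide. It lies between two positive constants. The maximum principle \cite{protter} gives $Y\leq0$. The outward derivative $\partial_\nu Y$ on the surface is then nonnegative, and
\begin{equation}\label{eq:mass}
\int(w_\ads-w_\des)\,dx=-\oint\partial_\nu Y\leq0 .
\end{equation}

Suppose that the inequality is strict at some $s$. At all sufficiently early times $w_\ads$ takes the value $s$ somewhere, so $S$ does not vanish identically. The strong maximum principle and Hopf's lemma \cite{protter} then make Eq.~\eqref{eq:mass} strict for every $t>0$.

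For a network, $\nabla^2$ is replaced by the matrix that acts as
\[
Y\mapsto V_i^{-1}\Big[\sum_jG_{ij}(Y_j-Y_i)-G_iY_i\Big].
\]
Equation \eqref{eq:dual} becomes a linear system with nonnegative off-diagonal coefficients, so again $Y\leq0$. Equation \eqref{eq:mass} becomes $\sum_iV_i(w_{\ads,i}-w_{\des,i})=\sum_iG_iY_i\leq0$.

For necessity, suppose that $A_\ads(s)<A_\des(s)$. Write $A^*=A_\ads(\Delta c)=A_\des(\Delta c)$, and choose $y\in(0,1)$ with $A_\ads(s)<yA^*<A_\des(s)$. Take a small compartment that guards a large one:
\[
V_1=1,\qquad G_1=1-y,\qquad G_{12}=y,\qquad G_2=0 .
\]
For $V_2\to\infty$ one has $w_2\to\Delta c$ on bounded time intervals, and $\dot w_1=yA^*-A(w_1)$. The amount exchanged with the reservoir is then
\begin{equation}
(1-y)\int_0^tA(w_1)\,dt'=(1-y)\big[yA^*t+\Delta c-w_1(t)\big].
\end{equation}
At long times $w_1$ tends to $A^{-1}(yA^*)$. This limit is larger than $s$ for adsorption and smaller than $s$ for desorption. Desorption is thus strictly ahead at some time $t$, and remains so at that time for large finite $V_2$. This proves (A).

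A monotonic $D_t$ satisfies Eq.~\eqref{eq:criterion} or its reverse, so the classical rule \cite{crankhenry,crank} follows for all times and all shapes. The condition applies equally to the nonmonotonic $D_t$ of attractive particles. It can also be tested without transient measurements, since $A_\ads(s)$ and $A_\des(s)$ are proportional to the steady flux through a membrane whose faces are held at the ends of the corresponding window.

\subsection{Repulsive particles}\label{sec:repulsive}

We now verify the condition for the hopping model.

\medskip\noindent\textbf{(B)} \textit{Let $N\geq2$ and $d\geq1$, let the repulsion be progressive, and let $D_t$ be given by Eq.~\eqref{eq:gk}. For the complete step, $A_\ads(s)>A_\des(s)$ for all $0<s<N$. Adsorption is therefore ahead at all times in every sample, and strictly ahead for $t>0$ in every domain.}
\medskip

It suffices to take $s\leq N/2$. We first reduce the problem to a single equilibrium average at half filling, denoted by $\av{\cdot}_h$. The reduction uses the following fact twice. For weights that depend on $\mu$ through a factor $e^{\mu n}$, the average of a nondecreasing function of $n$ is nondecreasing in $\mu$, because its derivative is a covariance with $n$.

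Let $g_n=b_{n+1}+\dots+b_N$. Integration of Eq.~\eqref{eq:lowerb} gives $A_\ads(s)\geq\av{g_n}_{c=N-s}$. By Eq.~\eqref{eq:progressive} the sequence $b_n$ is nondecreasing, and hence so is $g_n/(N-n)$. The ratio $\av{g_n}/(N-c)$ is the average of this function with weights $(N-n)p_n$. It follows that
\begin{equation}\label{eq:Aads}
A_\ads(s)\geq s\,\frac2N\av{g_n}_h .
\end{equation}

Next let $\tilde b_n=b_n$ for $n<N$, and $\tilde b_N=N-\gamma_{N-1}(N+1)/2$. Equation \eqref{eq:upper} implies $D_t\leq1+2\av{\tilde b_n}$. The sequence $\tilde b_n/n$ is nondecreasing, since $\tilde b_N/N\geq1-\gamma_{N-1}$. Averaging it with weights $np_n$ gives $\av{\tilde b_n}\leq(2c/N)\av{\tilde b_n}_h$ for $c\leq N/2$. Therefore
\begin{equation}\label{eq:Ades}
A_\des(s)\leq s+\frac{2s^2}{N}\av{\tilde b_n}_h\leq s\big(1+\av{\tilde b_n}_h\big).
\end{equation}
By Eqs.~\eqref{eq:Aads} and \eqref{eq:Ades}, it remains to prove that
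\begin{equation}
Q\equiv\Big\langle\frac2Ng_n-\tilde b_n\Big\rangle_h>1 .
\end{equation}
From here to the end of the proof, $p_n$ is the distribution at $c=N/2$.

The numbers $\theta_K=\gamma_{K-1}-\gamma_K$, $K=1,\dots,N$, are nonnegative and sum to one. Moreover $b_l=l\sum_{K\leq l}\theta_K$. With $P_l=p_0+\dots+p_{l-1}$ we obtain
\begin{equation}\label{eq:Qdec}
Q=\sum_{K=1}^N\theta_KQ_K+\gamma_{N-1}\frac{N+1}2\,p_N,\qquad
Q_K=\sum_{l=K}^Nl\Big(\frac2NP_l-p_l\Big).
\end{equation}
By log-concavity $P_l/p_l$ is nondecreasing in $l$. The terms in $Q_K$ thus change sign at most once, from negative to positive. As a function of $K$, the sum $Q_K$ first rises and then falls, so that
\begin{equation}\label{eq:ends}
Q_K\geq\min(Q_1,Q_N).
\end{equation}
Direct evaluation gives
\begin{equation}
Q_1=\frac N4+\frac12-\frac\chi N,\qquad Q_N=2-(N+2)p_N .
\end{equation}

We need two properties of the distribution. First, $q_n=(n+1)p_{n+1}/p_n$ is nonincreasing by Eq.~\eqref{eq:ulc}, with $q_N=0$ and $\av{q_n}=c=N/2$. Since $\chi-c$ is the covariance of $n$ and $q_n$, and since $c\geq q_{N-1}(1-p_N)$, we find
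\begin{equation}\label{eq:facts1}
\chi\leq N/2,\qquad p_{N-1}\geq2p_N(1-p_N).
\end{equation}

Second, the average of a convex function $H(n)$ is at most its average under the uniform distribution on $\{0,\dots,N\}$. This is the cut criterion \cite{karlin}. The set where $p_n>1/(N+1)$ is an interval. Subtract from $H$ a linear function such that the result is nonpositive on this interval and nonnegative outside it. The subtraction affects both averages equally, because both distributions have mean $N/2$, and the inequality is then termwise. Three choices of $H$ give
\begin{equation}\label{eq:facts2}
p_N\leq\frac1{N+1},\qquad p_{N-1}+2p_N\leq\frac3{N+1},\qquad p_0+p_N\leq\frac2{N+1}.
\end{equation}

\textit{The case $N\geq4$.} By Eq.~\eqref{eq:facts1}, $Q_1\geq N/4\geq1$. Since $p_N\leq1/5$ we also have $p_{N-1}\geq8p_N/5$. The second inequality in Eq.~\eqref{eq:facts2} then gives
\begin{equation}
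p_N\leq\frac5{6(N+1)}\leq\frac1{N+2},
\end{equation}
so that $Q_N\geq1$. Equations \eqref{eq:Qdec} and \eqref{eq:ends} give $Q>1$.

\textit{The case $N=3$.} Half filling means $p_2-p_1=3(p_0-p_3)$, and $\chi=1/4+2(p_0+p_3)$. Hence
\begin{equation}
Q_1=\frac76-\frac23(p_0+p_3)=1+\frac{p_1}3-p_3 .
\end{equation}
We have $p_1\geq p_0$, since otherwise $p_n$ would be decreasing and its mean would be below $3/2$. Thus $Q_2=Q_1+p_1-2p_0/3\geq Q_1$. Also $Q_3+2p_3=2-3p_3\geq5/4$. Equation \eqref{eq:Qdec} gives
\begin{equation}
Q\geq(1-\gamma_2)Q_1+\tfrac54\gamma_2 .
\end{equation}
If $p_3\leq p_1/3$, then $Q_1\geq1$ and $Q>1$.

If $p_3>p_1/3$, the half-filling relation gives $p_2<3p_0$. Equation \eqref{eq:ulc} then gives $p_2^2<3p_0p_2\leq3p_1^2/2$, and
\[
p_1p_3=\tfrac23\gamma_2^2p_2^2<\gamma_2^2p_1^2 .
\]
Therefore $\gamma_2^2>1/3$, and in particular $\gamma_2>2/5$. Since $Q_1\geq5/6$ by Eq.~\eqref{eq:facts2}, we obtain $Q\geq5/6+5\gamma_2/12>1$.

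\textit{The case $N=2$.} Here $p_0=p_2=\gamma_1/(\sqrt2+2\gamma_1)$ and $\chi=2p_2$. Therefore
\begin{equation}
Q=(1-\gamma_1)(1-p_2)+\gamma_1\Big(2-\frac52p_2\Big)
=1+\gamma_1\Big[1-\frac{1+3\gamma_1/2}{\sqrt2+2\gamma_1}\Big]>1 .
\end{equation}

This completes the proof of (B). The parameters $f=0.2n^2$, $N=13$ simulated in \cite{becker} are a special case.

\subsection{Repulsive particles that desorb faster}\label{sec:counter}

Convexity of $f$ alone guarantees neither an increasing $D_t$ nor faster adsorption. We give two examples, both valid in every dimension.

For the first, take $N=3$, $\gamma_2=1$ and a small $\gamma_1=\gamma$. The second particle in a cavity is strongly repelled, and the third meets no additional repulsion. The net currents $k_{nm}-k_{mn}$ for $(n,m)=(2,1),(3,1),(3,2)$ are $2-\gamma$, $3$ and $3$. For $m=0$ and $n=1,2,3$ they are $1$, $2/\gamma$ and $3/\gamma$. The choice $\phi=(0,0,2-\gamma,3-\gamma)$ thus satisfies Eq.~\eqref{eq:subcurrent}.

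With $z=2p_2/p_1$, the equilibrium weights are proportional to $(\gamma^2/z,\,1,\,z/2,\,z^2/6)$. As $\gamma\to0$, the lower bound \eqref{eq:lower} and the upper bound $\av{k}/\chi$ tend to
\begin{equation}
\frac{12+12z+z^2}{6+8z+z^2}\qquad\text{and}\qquad\frac{12+12z+3z^2}{6+8z+z^2},
\end{equation}
uniformly on compact subsets of $1<c<3$. In this limit $c-1=z/2+O(z^2)$, and both expressions equal
\begin{equation}
2-\tfrac43(c-1)+O\big((c-1)^2\big).
\end{equation}
Choose $\clow=1+\eta$ and $\chigh=1+2\eta$. For $s\leq\eta/2$,
\begin{equation}
A_\des(s)-A_\ads(s)\geq s\Big[\tfrac43(\eta-s)-O(\eta^2)-o(1)\Big],
\end{equation}
where $o(1)$ refers to $\gamma\to0$ at fixed $\eta$. This is positive if first $\eta$ and then $\gamma$ are taken small. By (A), these repulsive particles desorb strictly faster than they adsorb, at every time and in every domain.

The second example shows that Eq.~\eqref{eq:progressive} cannot be replaced by convexity in (B). Take $N=2K$, with $\gamma_l=\gamma$ for $1\leq l\leq K$ and $\gamma_l=1$ for $K<l<N$, and consider the complete step.

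At $c=K$, Eq.~\eqref{eq:ulc} shows that one of $p_{K\pm1}$ is at most $\gamma p_K$. By log-concavity the probability on that side of $K$ is $O(\gamma)$. Since the mean is $K$, the same holds on the other side. The distribution therefore concentrates on $n=K$ as $\gamma\to0$, and Eq.~\eqref{eq:lowerb} gives $A_\des(K)\geq K(K+1)/2-o(1)$.

For $c>K$ the probability of $n<K$ is smaller still, so Eq.~\eqref{eq:upper} gives $D_t\leq1+2K(p_K+p_N)+o(1)$. Now a log-concave distribution on the nonnegative integers with weight $\pi_0$ at zero has tails bounded by $(1-\pi_0)^j$. Its mean is therefore at most $1/\pi_0-1$. Applied to $n-K$ conditioned on $n\geq K$, and to $N-n$, this gives
\[
p_K\leq\frac1{1+c-K},\qquad p_N\leq\frac1{1+N-c}.
\]
Hence $A_\ads(K)\leq K+4K\ln(1+K)+o(1)$. For $K=40$ and small $\gamma$ this is less than $A_\des(K)$. By (A) there is a network in which desorption is strictly ahead at some time.

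\subsection{Systems of finite size}\label{sec:finite}

We return to the stochastic model, on any connected graph of $L$ cavities. Cavity $i$ has $a_i\geq0$ windows to the reservoir, and the $a_i$ are not all zero. A single particle evolves with the matrix
\begin{equation}
(\Lambda v)_i=\sum_{j\sim i}(v_j-v_i)-a_iv_i .
\end{equation}
Let $\lambda_1$ be the smallest eigenvalue of $-\Lambda$. For the chain of \cite{becker}, $\lambda_1=2-2\cos[\pi/(L+1)]$.

\medskip\noindent\textbf{(C)} \textit{For the rates \eqref{eq:rates}, any repulsive interaction and the complete step,}
\begin{equation}
\lim_{t\to\infty}\frac{\ln R_\des(t)}t=-\lambda_1,\qquad\lim_{t\to\infty}\frac{\ln R_\ads(t)}t=-N\lambda_1 .
\end{equation}
\medskip

During desorption no particle enters. The master equation is therefore block triangular, with one block for each particle number, and each block describes the evolution until the next exit. The one-particle block is $\Lambda$, because $k_{10}=1$.

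For convex $f$ the rate $k_{nm}$ is nondecreasing in $n$ and nonincreasing in $m$. The basic coupling \cite{cocozza,liggett} then keeps two ordered configurations ordered, and every exit from the smaller one is also an exit from the larger one. Any nonempty configuration thus loses a particle no later than a single particle placed inside it. No such block decays more slowly than $e^{-\lambda_1t}$. The one-particle block is reached with positive probability, so the decay rate of $R_\des$ is exactly $\lambda_1$.

For adsorption the same argument applies to holes. A hole moves from a cavity with $h$ holes to one with $h'$ holes at rate $k_{N-h',N-h}$, which has the same monotonicity. A single hole moves at rate $k_{N,N-1}=N$. This proves (C). The final stage of filling is thus exactly $N$ times faster than the final stage of emptying, independently of the strength of the repulsion and of the geometry.

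\subsection{Zero-range processes}\label{sec:zrp}

The second choice of rates in \cite{becker} has unlimited capacity and
\begin{equation}
k_{nm}=k_n=n\,e^{f(n)-f(n-1)} .
\end{equation}
A reservoir at fugacity $z=e^\mu$ injects particles at rate $z$ through each window, and particles leave through each window at rate $k_n$. We assume that $k_n$ is nondecreasing and that $z<\lim_nk_n$. Both assumptions are automatic for repulsive particles. They also admit attractive particles that do not condense, such as $k_n=n^r$ with $0<r<1$. The equilibrium state $\pi$ is the product of the distributions \eqref{eq:peq}, and $\av{k_n}=z$ \cite{levine}.

Consider the step between the empty state and concentration $c$. Let $\kappa=z/c$, which is the mean of $D_t=dz/dc$ over the step. Independent particles with hopping rate $\kappa$ have the relaxation curve
\begin{equation}
R_{\mathrm{id}}(t)=\frac1L\,\mathbf 1^{T}e^{\kappa t\Lambda}\mathbf 1 .
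\end{equation}

\medskip\noindent\textbf{(D)} \textit{On every finite connected graph, for every convex $f$ and all $t\geq0$,}
\begin{equation}\label{eq:sandwich}
R_\ads(t)\leq R_{\mathrm{id}}(t)\leq R_\des(t).
\end{equation}
\textit{For concave $f$ with nondecreasing $k_n$, both inequalities are reversed.}
\medskip

Convexity of $f$ means that $k_n/n$ is nondecreasing. This condition also appears in the study of stationary throughput in closed queueing networks \cite{shanthikumar}. The transient problem requires control of the nonequilibrium distribution. We show that in both processes the probability of a configuration $\mathbf n$ has the form
\begin{equation}\label{eq:mlr}
P_t(\mathbf n)=\pi(\mathbf n)\,h_t(\mathbf n),
\end{equation}
with $h_t$ bounded and nonincreasing in every $n_i$.

Let $\mathbb P_{\mathbf n}$ refer to the dynamics started from $\mathbf n$, with reservoirs at fugacity $z$. It is reversible with respect to $\pi$. For adsorption this gives
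\begin{equation}
h_t(\mathbf n)=\mathbb P_{\mathbf n}(\text{system empty at time }t)/\pi(\mathbf 0),
\end{equation}
which is nonincreasing by the basic coupling. This property of monotone systems started from an extremal state is well known \cite{peres}.

For desorption, note that the injections form a Poisson process independent of the initial state. Desorption is therefore the equilibrium process conditioned on the absence of injections during $[0,t]$. Time reversal turns injections into exits, so that
\begin{equation}
h_t(\mathbf n)=e^{zt\sum_ia_i}\;\mathbb P_{\mathbf n}(\text{no exit during }[0,t]).
\end{equation}
This too is nonincreasing, because under the coupling an exit from the smaller configuration is an exit from the larger one.

Since $\pi$ is a product, the distribution of $n_i$ is $p_nh(n)$, with $h$ bounded and nonincreasing. For convex $f$ there is an $n^*$ such that $\kappa n-k_n$ is nonnegative for $n\leq n^*$ and nonpositive for $n>n^*$. Its equilibrium average is zero. Writing $\av{\cdot}_t$ for the average at time $t$, we find
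\begin{equation}
E_i(t)\equiv\av{\kappa n_i-k_{n_i}}_t=\sum_np_n\,[h(n)-h(n^*)]\,(\kappa n-k_n)\geq0 .
\end{equation}

Let $w_i=\av{n_i}_t$ for desorption and $w_i=c-\av{n_i}_t$ for adsorption. The mean jump rates are finite by Eq.~\eqref{eq:mlr}. Using $\Lambda\mathbf 1=-\mathbf a$, the exact balance equations for the mean occupations read
\begin{equation}
\dot w_\des=\kappa\Lambda w_\des-\Lambda E_\des,\qquad\dot w_\ads=\kappa\Lambda w_\ads+\Lambda E_\ads .
\end{equation}
Both start from $c\mathbf 1$. We solve them by variation of constants and sum over the cavities. Since $\Lambda$ is symmetric, the result is
\begin{equation}
R(t)=R_{\mathrm{id}}(t)\pm\frac1{cL}\int_0^t\mathbf a^{T}e^{\kappa(t-t')\Lambda}E(t')\,dt' ,
\end{equation}
with the plus sign for desorption and the minus sign for adsorption. All entries of $\mathbf a$, $e^{\kappa t\Lambda}$ and $E$ are nonnegative, which proves Eq.~\eqref{eq:sandwich}. For concave $f$ the sign of $E$ is reversed. This proves (D).

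The zero-range simulation of \cite{becker} is a special case. Attractive zero-range particles were not simulated there. As long as $k_n$ is nondecreasing, their desorption into an empty reservoir is ahead at all times.

\section{Conclusions}\label{sec:conclusions}

For the nonlinear diffusion equation, the ordering of adsorption and desorption in all samples is decided by one condition. The transport diffusion integrated over a window at the top of the step must be at least the integral over the equally wide window at the bottom. Two-sided bounds on the correlated transport diffusion establish this condition for complete filling and emptying of the hopping model, for every capacity of at least two, every dimension and every progressive repulsion. The conclusion of \cite{becker} that repulsive particles always adsorb faster needs such a restriction. When the repulsion weakens with loading, the transport diffusion can decrease and desorption can be ahead at all times.

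On finite lattices, the final relaxation rates of complete filling and emptying differ by exactly the factor $n_{\max}$ for all repulsive particles. For the zero-range process, one ideal-gas curve separates the two kinetics at all times for steps from the empty state, and the order is set by the convexity or concavity of the interaction free energy.

Two questions remain open. For finite capacity, our all-time result concerns Eq.~\eqref{eq:pde}, and on a finite lattice we have proved the ordering only at long times. We have also not determined whether progressive repulsion makes $D_t$ monotonic, which would extend (B) to all partial steps.

\begin{thebibliography}{99}
\bibitem{karger} J. K\"arger, D.M. Ruthven, D.N. Theodorou, \textit{Diffusion in Nanoporous Materials} (Wiley-VCH, 2012)
\bibitem{crankhenry} J. Crank, M.E. Henry, Trans. Faraday Soc. \textbf{45}, 636 (1949)
\bibitem{crank} J. Crank, \textit{The Mathematics of Diffusion}, 2nd edn. (Clarendon Press, 1975)
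\bibitem{garg} D.R. Garg, D.M. Ruthven, Chem. Eng. Sci. \textbf{27}, 417 (1972)
\bibitem{ruthven} D.M. Ruthven, \textit{Adsorption and desorption kinetics for diffusion controlled systems with a strongly concentration dependent diffusivity}, Diffusion Fundamentals
\bibitem{benilan} Ph. B\'enilan, J.I. D\'{\i}az, Israel J. Math. \textbf{42}, 241 (1982)
\bibitem{vazquez05} J.L. V\'azquez, Adv. Nonlinear Stud. \textbf{5}, 87 (2005)
\bibitem{becker} T. Becker, K. Nelissen, B. Cleuren, B. Partoens, C. Van den Broeck, \textit{Adsorption and desorption in confined geometries: a discrete hopping model}, arXiv:1406.7164 (2014)
\bibitem{beckerprl} T. Becker, K. Nelissen, B. Cleuren, B. Partoens, C. Van den Broeck, Phys. Rev. Lett. \textbf{111}, 110601 (2013)
\bibitem{akm14} C. Arita, P.L. Krapivsky, K. Mallick, Phys. Rev. E \textbf{90}, 052108 (2014)
\bibitem{comment} T. Becker, K. Nelissen, B. Cleuren, B. Partoens, C. Van den Broeck, Phys. Rev. E \textbf{93}, 046101 (2016)
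\bibitem{spohn} H. Spohn, \textit{Large Scale Dynamics of Interacting Particles} (Springer, 1991)
\bibitem{kl} C. Kipnis, C. Landim, \textit{Scaling Limits of Interacting Particle Systems} (Springer, 1999)
\bibitem{akm17} C. Arita, P.L. Krapivsky, K. Mallick, Phys. Rev. E \textbf{95}, 032121 (2017)
\bibitem{shapira26} A. Shapira, \textit{A Thomson-type variational principle for diffusion coefficients}, arXiv:2606.04636 (2026)
\bibitem{carruthers} P. Carruthers, M.M. Nieto, Rev. Mod. Phys. \textbf{40}, 411 (1968)
\bibitem{shapira23} A. Shapira, \textit{Noncooperative models of kinetically constrained lattice gases}, arXiv:2301.13559 (2023)
\bibitem{cocozza} C. Cocozza-Thivent, Z. Wahrsch. Verw. Gebiete \textbf{70}, 509 (1985)
\bibitem{klo} C. Kipnis, C. Landim, S. Olla, Commun. Pure Appl. Math. \textbf{47}, 1475 (1994)
\bibitem{lsu} O.A. Lady\v{z}enskaja, V.A. Solonnikov, N.N. Ural'ceva, \textit{Linear and Quasilinear Equations of Parabolic Type} (AMS, 1968)
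\bibitem{vazquezbook} J.L. V\'azquez, \textit{The Porous Medium Equation} (Oxford University Press, 2007)
\bibitem{protter} M.H. Protter, H.F. Weinberger, \textit{Maximum Principles in Differential Equations} (Prentice-Hall, 1967)
\bibitem{karlin} S. Karlin, A. Novikoff, Pacific J. Math. \textbf{13}, 1251 (1963)
\bibitem{liggett} T.M. Liggett, \textit{Interacting Particle Systems} (Springer, 1985)
\bibitem{levine} E. Levine, D. Mukamel, G.M. Sch\"utz, J. Stat. Phys. \textbf{120}, 759 (2005)
\bibitem{shanthikumar} J.G. Shanthikumar, D.D. Yao, Math. Oper. Res. \textbf{13}, 524 (1988)
\bibitem{peres} Y. Peres, P. Winkler, Commun. Math. Phys. \textbf{323}, 157 (2013)
\end{thebibliography}
\end{document}
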